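# Obstructions to Orthogonal Young Projection Operators for U(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Young projection operators of the standard tableaux cease to be mutually orthogonal at five boxes. For small diagrams, orthogonality can be restored by using nonstandard tableaux. We prove that for two large classes of diagrams no choice of tableaux restores it. The first consists of all diagrams, other than hooks, with a sufficiently long first row; for fixed U(n) the required length is linear in the number of remaining boxes. The second consists of all but finitely many two-row diagrams $[a,m]$ with $m\ge2$ and $a\ge m+2$. For SU(2) and $k\ge3000$ particles this decides the question for every spin except the lowest.

## I. Introduction

A many-particle calculation usually starts by splitting a tensor into irreducible parts. Young's operators are the cheapest tool for the job, since each is one layer of symmetrizers followed by one layer of antisymmetrizers. They can be inserted into a diagram as a resolution of the identity only if they form a complete orthogonal set.

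Elvang, Cvitanović and Kennedy [1] gave a diagrammatic construction of these operators for U(n) and stated that the standard tableaux provide such a set. This holds for $k\le4$ boxes but fails at $k=5$ [2,3]. Writing tableaux row by row, the operators of $123/45$ and $135/24$ have a nonzero product in one of the two orders.

Two kinds of repair are known. The first changes the operators. It includes Littlewood's subtractions [2], Thrall's seminormal idempotents [4], and the Hermitian operators of Keppeler and Sjödahl [3] and of Alcock-Zeilinger and Weigert [5]. These work for every diagram but give longer expressions.

The second keeps Young's operators and changes the tableaux. This is possible for $k=5$ [6]. Stembridge [7] posed the problem of finding the largest orthogonal set of Young operators of a given shape, and obtained complete sets for all $k\le6$. That success does not continue. The diagrams $[a,2]$ already fail for $a\ge5$; they reduce to an elementary graph problem, and we claim no novelty for them. We know of no earlier result that treats all diagrams with a long first row, or two-row diagrams with both rows long. Shahryari's recent nonexistence theorems [8] concern a different question, orthogonality of symmetrized tensors in the Hermitian inner product.

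Here we rule out the second repair for both of these classes. Sections II and III fix notation and turn orthogonality into a statement about dual bases; this material is standard. The new results are stated in §IV, and §V lists what remains open. The proofs are given in Appendices A and B.

## II. Young tableaux

Write a Young diagram as $\lambda=[a,\mu]$, where $a$ is the length of the first row and $\mu$ is the diagram formed by the remaining $m=k-a$ boxes. It is a *hook* if $\mu$ has at most one column.

A *tableau* $T$ is any filling of $\lambda$ with the letters $1,\dots,k$, each used once. Its *lower set* consists of the $m$ letters outside the first row. The *top* of a lower letter is the first-row letter in the same column.

The *tabloid* $\{T\}$ records which letters lie in each row. The *polytabloids*
$$v_T=\sum_{c}\operatorname{sgn}(c)\,\{cT\},$$
with $c$ running over the column group of $T$, span the irreducible representation $S^\lambda$ of the symmetric group. Its dimension is $\Delta_\lambda$. We write $u_T(v)$ for the coefficient of $\{T\}$ in $v$.

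We use James's kernel intersection theorem [9, Cor. 17.18]. It says that a combination of tabloids lies in $S^\lambda$ if and only if, for all $i,j\ge1$, it is annihilated by the map that sums over all ways of moving $j$ letters from row $i+1$ to row $i$.

## III. Young projection operators

### A. Orthogonality

The Young projection operator of $T$ is
$$P_T=\frac{\Delta_\lambda}{k!}\Big(\sum_c \operatorname{sgn}(c)\,c\Big)\Big(\sum_r r\Big),$$
where $r$ runs over the row group. The opposite order of the factors is obtained by inverting all permutations, which does not affect mutual orthogonality.

The idempotent $P_T$ vanishes in every irreducible representation except $S^\lambda$, where its image is spanned by $v_T$. By Young's rule, $u_T$ is the only functional on $S^\lambda$, up to scale, that is invariant under the row group. Hence
$$P_Tv=u_T(v)\,v_T .$$
Thus $P_SP_T=0$ if and only if $u_S(v_T)=0$. This happens exactly when two letters share a row of $S$ and a column of $T$, that is, when two lines join a symmetrizer to an antisymmetrizer.

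### B. Complete sets

A *complete set* for $\lambda$ is a set $\mathcal T$ of $\Delta_\lambda$ tableaux whose operators are mutually orthogonal. Equivalently, the $u_T$ and the $v_T$ are dual bases:
$$u_S(v_T)=\delta_{ST},\qquad v=\sum_{T\in\mathcal T}u_T(v)\,v_T\quad(v\in S^\lambda). \tag{1}$$
If a sum of Young operators equals the identity on $S^\lambda$, taking the trace shows that it has $\Delta_\lambda$ terms, and (1) follows. So when $\lambda$ has at most $n$ rows, a complete set exists exactly when the projector onto the $\lambda$-isotypic part of $(\mathbb C^n)^{\otimes k}$ is a sum of Young operators.

Transposing tableaux turns a complete set for $\lambda$ into one for the transposed diagram. All our results therefore also hold with rows and columns exchanged.

### C. Examples

**Example:** The standard tableaux of a hook form a complete set. If $S\ne T$, some letter other than 1 lies in the first row of $S$ and in the first column of $T$, as does the letter 1.

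**Example:** A complete set for $[a,2]$ amounts to a graph with $k$ vertices and $k$ edges in which any two nonadjacent vertices are joined by a path of length three. The nonedges are the lower sets, and the columns are the diagonals of the resulting 4-cycles. The pentagon solves the problem for $[3,2]$. A triangle with a pendant edge at each corner solves it for $[4,2]$.

## IV. Nonexistence of complete sets

### A. Diagrams with a long first row

For $m\ge2$, the probability that two distinct random boxes of $\mu$ lie in the same row is
$$\theta=\frac{\sum_i\mu_i(\mu_i-1)}{m(m-1)} .$$
It is positive unless $\lambda$ is a hook.

**Theorem 1.** *If $\lambda=[a,\mu]$ is not a hook and $a\ge150\,m/\theta$, then $\lambda$ has no complete set.*

Since $\theta\ge2/(m(m-1))$, the condition $a\ge75m^3$ always suffices. Hence, for fixed $\mu$ and large $a$, a complete set exists *if and only if* $[a,\mu]$ is a hook.

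For U(n) the threshold is linear in $m$. If $\lambda$ has at most $n$ rows and $m\ge2(n-1)$, the Cauchy–Schwarz inequality gives $\theta\ge1/(2(n-1))$, so
$$a\ge300\,(n-1)\,m$$
suffices. For each $n\ge2$, this excludes a proportion of the irreducible representations in $(\mathbb C^n)^{\otimes k}$ that stays bounded away from zero as $k\to\infty$.

The proof, in Appendix A, restricts (1) to tabloids that agree in all but two lower letters. Apart from a few irregular terms, the restricted identities contradict the presence of those two letters in the same row.

### B. Two-row diagrams

For two rows the first row need exceed the second by only two boxes.

**Theorem 2.** *Let $\lambda=[a,m]$ with $m\ge2$ and $a\ge m+2$, and put $g=a-m+1$. Then $\lambda$ has no complete set if*
$$\text{(i)}\quad a\ge1500,\qquad\text{or}\qquad\text{(ii)}\quad\frac{a}{g(g-1)}<\frac13+\frac1{a-1}.$$

The proof, in Appendix B, shows that (1) has no cancellations for two rows. It therefore partitions the injections between two finite sets, and we determine enough of the structure of such partitions to reach a contradiction by counting.

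**Example:** Condition (ii) excludes $[a,2]$ for $a\ge5$ and $[a,3]$ for $a\ge6$. Its two sides are equal at $[4,2]$, where a complete set exists.

**Example:** Take $k\ge3000$ particles of spin $\frac12$. The spins $k/2$ and $k/2-1$ correspond to hooks and have complete sets. By (i), no spin $j$ with $1\le j\le k/2-2$ has one.

## V. Summary

We have shown that:

- Among diagrams with a long first row or column, only hooks admit a complete orthogonal set of Young projection operators. For fixed U(n), a first row of length linear in the number of other boxes is long enough.
- Among two-row diagrams whose rows differ by at least two boxes, only hooks and finitely many others admit one.

For the excluded diagrams the operators themselves must be modified, as in [2–5].

This is not a full classification. Our methods leave open the diagrams $[m,m]$ and $[m+1,m]$, finitely many other two-row diagrams, and those diagrams with at least three rows and three columns that have neither a long first row nor a long first column.

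## Appendix A: Long first row: the proofs

Let $\mathcal T$ be a complete set for a diagram satisfying the hypotheses of Theorem 1. Let $W=S^\mu$, built on the symbols $1,\dots,m$, and let $\tau$ be the transposition $(12)$ acting on $W$. Functionals on $W$ are written to the left of operators.

### 1. Restriction and lifting

Fix $2m$ distinct letters: $e_3,\dots,e_m$, $e'_3,\dots,e'_m$, and a set $Z=\{\alpha,\beta,\gamma,\delta\}$. Put $E=\{e_3,\dots,e_m\}$.

For distinct $r,s\notin E$, define $\rho_{rs}$ as follows. Keep only the tabloids with lower set $E\cup\{r,s\}$, erase their first row, and rename $r\to1$, $s\to2$, $e_j\to j$. Then $\rho_{sr}=\tau\rho_{rs}$, and the definition of $v_T$ gives:

> **(R)** If each column of $T$ has exactly one letter outside $E\cup\{r,s\}$, then $\rho_{rs}v_T$ is a polytabloid of shape $\mu$, up to sign. Otherwise it is zero.

So $\rho_{rs}$ maps $S^\lambda$ to $W$. For given $T$, at most four unordered pairs $\{r,s\}$ have $\rho_{rs}v_T\ne0$. Indeed, the $a+2$ letters outside $E$ must meet all $a$ columns, so either two columns contain two of them or one column contains three.

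Let $(p,p',q,q')$ be any ordering of $Z$. For $w\in W$, let $\iota w$ be obtained by renaming $1\to p$, $2\to q$, $j\to e_j$ and putting all other letters in a new first row. Define
$$\Lambda w=\big(1-(pp')\big)\big(1-(qq')\big)\prod_{j=3}^m\big(1-(e_je'_j)\big)\,\iota w .$$
This vector lies in $S^\lambda$ by James's theorem, whose maps commute with permutations. Moves between lower rows annihilate $\iota w$ because $w\in S^\mu$. A move into the first row puts some letter in the same row as its primed partner, and the corresponding factor then gives zero.

Every tabloid in $\Lambda w$ has two lower letters in $Z$. Hence $\rho_{rs}\Lambda w=0$ if $r\notin Z$, while $\rho_{pq}\Lambda w=w$.

### 2. Local identities

For $J\subseteq\{3,\dots,m\}$, let $E^J$ be $E$ with $e_j$ replaced by $e'_j$ for $j\in J$. Call $T\in\mathcal T$ *relevant* if its lower set is some $E^J$ together with two letters of $Z$, and some $\rho_{rs}v_T$ is nonzero. A relevant $T$ is *regular* if $J=\emptyset$ and the tops of those two letters lie outside $Z$. Let $I$ be the number of relevant tableaux that are not regular; we call them *irregular*.

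For relevant $T$, read $u_T$ as a functional $\varphi_T$ on $W$ by renaming $e_j$ or $e'_j$ as $j$, and the two lower letters from $Z$ as 1 and 2. There are two such readings, $\varphi_T$ and $\varphi_T\tau$. Let $N$ be the span of both readings for all irregular $T$. Then
$$\dim N\le2I,\qquad N\tau=N .$$
For functionals, $u\equiv u'$ means $u-u'\in N$. For operators, $A\equiv B$ means $uA\equiv uB$ for all $u$.

Let $T$ be regular with lower set $E\cup\{p,q\}$, and let $y,y'$ be the tops of $p,q$. Put $w_T=\rho_{pq}v_T$ and read $\varphi_T$ with $p\to1$. By (R), the nonzero restrictions of $v_T$, up to exchanging subscripts, are
$$\rho_{pq}v_T=w_T,\qquad\rho_{yq}v_T=\rho_{py'}v_T=-w_T,\qquad\rho_{yy'}v_T=w_T\ \ (\text{if }y\ne y').$$
If $y=y'$, then $p$ and $q$ share a column and $\tau w_T=-w_T$.

For $y,y'\notin E\cup Z$, let $\Pi^{pq}_{yy'}$ be the sum of $w_T\varphi_T$ over the regular $T$ with lower set $E\cup\{p,q\}$ in which $p$ has top $y$ and $q$ has top $y'$. For fixed $p,q$, these are mutually orthogonal idempotents by (1). Set
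$$Q^{pq}_y=\sum_{y'}\Pi^{pq}_{yy'},\qquad R^{pq}_{y'}=\sum_y\Pi^{pq}_{yy'} .$$
Then
$$\Pi^{pq}_{yy'}=Q^{pq}_yR^{pq}_{y'}=R^{pq}_{y'}Q^{pq}_y,\qquad R^{qp}_y=\tau Q^{pq}_y\tau .$$
Call $u$ *symmetric* if $u\tau=u$. Every symmetric $u$ satisfies
$$u\,\Pi^{pq}_{yy}=0. \tag{A1}$$

Now expand $\Lambda w$ by (1) and apply $\rho_{pq}$, $\rho_{yq}$ and $\rho_{yy'}$ in turn. Only relevant tableaux contribute. The results are
$$\sum_{y,y'}\Pi^{pq}_{yy'}\equiv1, \tag{A2}$$
$$Q^{pq}_y-Q^{p'q}_y=\sum\pm(\rho_{yq}v_T)\,\varphi_T\equiv0, \tag{A3}$$
where the sum runs over a set of irregular $T$, and, for $y\ne y'$,
$$L^{pq}-L^{p'q}-L^{pq'}+L^{p'q'}\equiv0,\qquad L^{pq}=\Pi^{pq}_{yy'}+\tau\,\Pi^{pq}_{y'y}. \tag{A4}$$

### 3. The rank bound

**Lemma A.** *At most $8I$ regular tableaux have lower set $E\cup\{\alpha,\beta\}$ with $\alpha$ and $\beta$ in the same row.*

*Proof.* The functionals $\varphi_T$ of these tableaux are independent and symmetric. Let $U$ be their span. Write $U=\bigoplus_yU_y$ according to the top $y$ of $\alpha$, so that $uQ^{\alpha\beta}_y=u$ for $u\in U_y$.

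Let $U'_y$ consist of those $u\in U_y$ that annihilate $\rho_{yq}v_T$ for every $q\in Z$ and every irregular $T$. Each irregular $T$ imposes at most four conditions in total. So $U'=\bigoplus_yU'_y$ has codimension at most $4I$ in $U$.

Take $u\in U'_y$. By (A3), the functional $u^{(q)}=uQ^{pq}_y$ does not depend on $p$. Since $u$ is symmetric, $uR^{qp}_y=u^{(q)}\tau$. We have $u^{(\beta)}=u$, and for $r\in Z\setminus\{\beta\}$ equation (A1) gives
$$u^{(r)}\tau=uR^{r\beta}_y=uQ^{r\beta}_yR^{r\beta}_y=u\,\Pi^{r\beta}_{yy}=0 .$$

Apply $u$ to (A4) with $(p,p',q,q')=(\alpha,\gamma,\beta,\delta)$. All four terms containing $\tau$ vanish, because $u^{(\alpha)}=u^{(\gamma)}=0$. The two other terms with second index $\delta$ vanish because $u^{(\delta)}=0$. What remains is
$$uR^{\alpha\beta}_{y'}\equiv uR^{\gamma\beta}_{y'} .$$
This also holds for $y'=y$, where both sides are zero.

Regard the letters as numbers and put $G^{pq}=\sum_yy\,R^{pq}_y$. By (A3), $G^{pq}\equiv G^{pq'}$. Hence every $u\in U'$ satisfies
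$$uG^{\alpha\beta}\equiv uG^{\gamma\beta}\equiv uG^{\gamma\alpha}.$$
On the other hand, $uG^{\alpha\beta}$ lies in $U$ and so is symmetric. This gives
$$uG^{\alpha\beta}=u\,\tau G^{\alpha\beta}\tau\equiv u\,\tau G^{\alpha\gamma}\tau=u\sum_yy\,Q^{\gamma\alpha}_y .$$
Subtracting, we find that $u\mapsto uK$ maps $U'$ into $N$, where
$$K=\sum_{y,y'}(y'-y)\,\Pi^{\gamma\alpha}_{yy'} .$$

If $uK=0$, then $u\Pi^{\gamma\alpha}_{yy'}=0$ for $y\ne y'$, and by (A1) also for $y=y'$. Then $u\in N$ by (A2). Both the image and the kernel therefore lie in $N$. Thus $\dim U'\le4I$ and $\dim U\le8I$. ∎

### 4. Averaging

Choose the $2m$ letters uniformly at random, and put $F=\Delta_\lambda/\binom km$. For each $J$ and each pair in $Z$, the expected number of members of $\mathcal T$ with the corresponding lower set is $F$. Given such a member and the positions of its lower letters, the other chosen letters are uniformly distributed in its first row.

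For $J=\emptyset$, the probability of being irregular is at most $4/a$. The expected number of tableaux counted in Lemma A is therefore at least
$$F\theta\,(1-4/a)>0.98\,F\theta ,$$
since $a\ge300$.

For $|J|=d\ge1$, relevance requires every column to contain a letter outside $E$. Each $e_j$ with $j\in J$ must then be the top of one of the $d+2$ lower letters outside $E$. This has probability at most $\binom{d+2}2/\binom ad$.

Put $x=(m-2)/a\le1/150$. Using $\binom{m-2}d/\binom ad\le x^d$ and summing over the six pairs in $Z$, we get
$$\mathbb E\,I\le6F\Big[\frac4a+(1-x)^{-3}-1\Big]\le6F\Big[\frac4a+3.05\,x\Big]\le18.3\,\frac{Fm}a .$$
With $a\ge150m/\theta$ this gives $8\,\mathbb E\,I\le0.976\,F\theta$. Some choice of letters therefore violates Lemma A, which proves Theorem 1. ∎

## Appendix B: Two rows: the proofs

Let $\mathcal T$ be a complete set for $[a,m]$, with $m\ge2$ and $a\ge m+2$. We write $B+u$ and $B-u$ for adding and removing a letter.

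Identify the tabloid with lower set $B$ with the monomial $\prod_{y\in B}\xi_y$. Call $B$ *occupied* if it is the lower set of some $T\in\mathcal T$. This $T$ is unique. If $t_B$ denotes its map to tops, then
$$v_T=\prod_{y\in B}\big(\xi_y-\xi_{t_B(y)}\big).$$
By orthogonality, replacing a nonempty subset of an occupied set by its tops gives an unoccupied set.

### 1. Pieces

Let $B$ be occupied and $Y\subseteq B$. Put $X=t_B(Y)$ and $A=(B\setminus Y)\cup X$. The set of injections $\pi:A\to A^c$ with $\pi(X)=Y$ is called a *piece at $A$*, of *level* $|X|$. It is labelled by $(X,Y)$, and this label together with $A$ determines $B$.

**Lemma B1.** *For every $m$-set $A$, the pieces at $A$ partition the injections $A\to A^c$.*

*Proof.* Apply (1) to the polytabloid $\prod_{x\in A}(\xi_x-\xi_{\pi(x)})$ and take the coefficient of $A$. The left side is 1. An occupied set $B$ contributes $(-1)^{|A\setminus B|}(-1)^{|B\setminus A|}=1$ if
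$$t_B(B\setminus A)=A\setminus B\quad\text{and}\quad\pi(A\setminus B)=B\setminus A,$$
and contributes zero otherwise. ∎

Write $X(\pi)$ for the set $X$ of the piece containing $\pi$. We remain in that piece if we permute the values of $\pi$ on $X(\pi)$, or change them outside $X(\pi)$.

### 2. Lines

Fix $A$, $\pi$ and $x\in X(\pi)$. For each of the $g\ge3$ letters $u\notin A\cup\pi(A-x)$, let $\pi_u$ be $\pi$ with the value at $x$ changed to $u$. Then $x\in X(\pi_u)$, since otherwise $\pi$ and $\pi_u$ would share a piece not involving $x$. Put
$$X^*=\bigcup_uX(\pi_u),\qquad D=|X^*| .$$
The *line* of $(\pi,x)$ is the set of injections that agree with $\pi$ on $X^*-x$. According to the value $u$ at $x$, it splits into $a-D+1$ *cells* of equal size.

**Lemma B2.** *Every injection $\pi'$ on the line has $x\in X(\pi')\subseteq X^*$, and $(\pi',x)$ defines the same $X^*$ and the same line. Each cell therefore lies in a single piece $(X_u,Y_u)$. Each element of $X^*$ is missing from at most one $X_u$.*

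*Proof.* We first show that each $x'\in X^*$ is missing from at most one $X(\pi_u)$. Suppose instead that $x'\in X(\pi_u)$, but $x'\notin X(\pi_v)$ and $x'\notin X(\pi_w)$ with $v\ne w$.

Let $[p,q]$ denote $\pi$ with the values at $x,x'$ changed to $p,q$. The pieces of $\pi_v$ and $\pi_w$ contain every $[v,q]$ and every $[w,q]$, respectively, and involve $x$ but not $x'$. Let $X'=X([u,v])$. There are three cases.

- If $x'\notin X'$, the piece of $[u,v]$ contains $\pi_u$, whose piece involves $x'$.
- If $x'\in X'$ and $x\notin X'$, it contains $[w,v]$, whose piece does not involve $x'$.
- If $x,x'\in X'$, it contains $[v,u]$, whose piece does not involve $x'$.

Each case contradicts Lemma B1. In particular, $X^*$ is the union of any two of the sets $X(\pi_u)$.

Changing $\pi(x)$ does not alter $X^*$. Now change a value outside $X^*$ to an unused letter. At least $g-1\ge2$ letters $u$ remain available for $x$, and for these the piece of $\pi_u$ is unchanged. So $X^*$ is again unaltered. These two kinds of move connect the whole line, because unused letters exist.

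Finally, any two cells contain injections that differ only at $x$. The first part of the proof then gives the last assertion. ∎

Call a cell *full* if $X_u=X^*$. If $d_u=|X_u|$ is its level and $\epsilon_u=D-d_u$, then Lemma B2 gives
$$\sum_u\epsilon_u\le D-1. \tag{B1}$$
At least $a-2D+2$ cells are therefore full.

### 3. Leaves

Call an $(m-1)$-set $C$ a *leaf* with *apex* $c\notin C$ if, for every $u\notin C+c$, the set $C+u$ is occupied and $u$ has top $c$ there. The set $C+c$ is then unoccupied.

**Lemma B3.** *If the cell $u$ is full, its piece comes from the occupied set $B$, and $3D<a+2$, then $B-u$ is a leaf.*

*Proof.* The full cells $v$ of the line come from occupied sets $C+v$, where $C=B-u$. In each of them the top of $v$ lies in $X^*$. There are at least $a-2D+2>D$ full cells, so two of these letters, $v$ and $w$, have the same top $c$.

Thus $(\{c\},\{v\})$ and $(\{c\},\{w\})$ are pieces at $C+c$. Choose two injections in these pieces that differ only at $c$. On their line, every element of $X^*$ other than $c$ would be missing twice, so that line has $X^*=\{c\}$. Hence $(\{c\},\{z\})$ is a piece for every $z\notin C+c$, and $C$ is a leaf. ∎

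**Lemma B4.** *Among the pairs $(B,y)$ with $B$ occupied and $y\in B$, the fraction $\nu$ for which $B-y$ is not a leaf is at least $1/3$.*

*Proof.* Fix an $(m-2)$-set $E$. Of the $a+2$ letters outside $E$, call $p$ *free* if $E+p$ is a leaf, and let $c(p)$ be its apex. Let $\ell$ be the number of free letters.

An apex is not free. To see this, take a free $p$ and a letter $q\notin E+p+c(p)$, and let $z$ be the top of $p$ in $E+p+q$. Both $E+c(p)+z$ and $E+c(p)+p$ are unoccupied, whereas a leaf has only one unoccupied extension.

If $p\ne p'$ are both free, it follows that $E+p+p'$ is occupied. The tops of $p$ and $p'$ there are $c(p')$ and $c(p)$, which must be distinct. So the apexes are distinct nonfree letters, and $\ell\le(a+2)/2$.

Consider the ordered pairs $(p,q)$ with $E+p+q$ occupied. Exactly $\ell a$ of them have $p$ free. At least $\ell(a+1-\ell)\ge\ell a/2$ have $q$ free and $p$ not free. So $p$ is not free in at least a third of the pairs. Summing over $E$ counts each $(B,y)$ exactly $m-1$ times, with $y=q$. ∎

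### 4. Counting

We weight injections uniformly, in the manner of the Lubell–Bollobás counting arguments [10]. A *flag* is a triple $(A,\pi,x)$ with $x\in X(\pi)$. Give each flag the weight $(a-m)!/(a!\,\Delta_\lambda)$. By Lemma B2, the lines partition the flags.

A piece of level $d$ contains the fraction $1/\binom ad$ of the injections. The flags of level $d$ therefore have total weight
$$h_d=d\binom md\Big/\binom ad .$$

Call a flag *bound* if its piece comes from $B$ and $B-\pi(x)$ is not a leaf. Each pair $(B,y)$ occurs in $\binom{m-1}{d-1}$ pieces of level $d$. So the bound flags of level $d$ have total weight $\nu h_d$. By Lemma B3, when $3d<a+2$ they all lie in cells that are not full.

**Proof of Theorem 2(ii).** A bound flag of level 1 lies on a line with $D\ge2$. By (B1), the other $a-D$ cells of that line are full. Hence
$$\nu h_1\le\sum_{d\ge2}\frac{h_d}{a-d}.$$
Using $1/\binom{a-1}d=a\int_0^1t^d(1-t)^{a-1-d}\,dt$, we find
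$$\sum_{d\ge1}\frac{h_d}{a-d}=\frac1a\sum_dd\binom md\Big/\binom{a-1}d=m\int_0^1t(1-t)^{g-2}\,dt=\frac m{g(g-1)} .$$
Since $h_1=m/a$, it follows that
$$\frac13\le\nu\le\frac a{g(g-1)}-\frac1{a-1},$$
contrary to (ii). ∎

**Proof of Theorem 2(i).** Put $s=\lceil a/10\rceil\ge150$. For $1\le d\le a-2$, define
$$\omega(d)=\max(s-d,0),\qquad\phi(d)=\frac{s^2}{4(a-2s)}\,\mathbf 1_{d\le s},\qquad\psi(d)=\frac2{a-d}+\mathbf 1_{a-d\le s/2+1}.$$
We claim that on every line
$$\sum_{u\text{ not full}}\omega(d_u)\le\sum_u\big[\phi(d_u)+s\,\psi(d_u)\big]. \tag{B2}$$

Suppose first that $D\le s$. A cell that is not full has
$$\omega(d_u)=s-D+\epsilon_u\le(s-D+1)\,\epsilon_u .$$
By (B1), the left side of (B2) is at most $(s-D+1)(D-1)\le s^2/4$. There are at least $a-2s$ full cells, so the $\phi$ terms suffice.

Suppose next that $D>s$ and that some cell has level below $s$; otherwise the left side is zero. Here $\omega(d_u)=\max(\epsilon_u-(D-s),0)$, so by (B1) the left side is at most $s-1$. The other $r=a-D\ge2$ cells have $a-d_u=r+\epsilon_u$, and their $\epsilon_u$ sum to at most $s-2$.

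- If $r^2\ge s$, the mean of their $a-d_u$ is at most $2r$. Convexity gives $\sum2/(a-d_u)\ge1$.
- If $r^2<s$, one of them has $a-d_u\le r+(s-2)/r\le s/2+1$.

In either case $\sum_u\psi(d_u)\ge1$, which proves (B2).

Now sum (B2) over all lines, each weighted by the weight of one of its cells. Every $d<s$ satisfies $3d<a+2$, and $\nu\ge1/3$. We obtain
$$\sum_dh_d\,\chi(d)\le0,\qquad\chi=\tfrac13\omega-\phi-s\psi. \tag{B3}$$

To contradict (B3), write
$$h_d=\kappa_d\,d(a-d)(a-d-1),\qquad\kappa_d=\frac{\binom md}{a(a-1)\binom{a-2}d}.$$
Because $m\le a-2$, the sequence $\kappa_d$ is nonnegative and nonincreasing, with $\kappa_1>0$. The function $\chi$ decreases for $d\le s$ and is negative for $d\ge s$. So if
$$\Sigma=\sum_{d=1}^{a-2}d(a-d)(a-d-1)\,\chi(d)$$
is positive, then all its partial sums are positive, and summation by parts contradicts (B3).

It remains to estimate $\Sigma$. The $\omega$ term is at least $(a-s)^2(s^3-s)/18$. The $\phi$ term is at most $a^2s^3(s+1)/(8(a-2s))$. The two parts of $s\psi$ contribute at most $sa^3/3$ and $sa(s+2)^3/24$. Thus
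$$\frac{\Sigma}{a^2s^3}\ge\frac{(1-s/a)^2(1-s^{-2})}{18}-\frac{s+1}{8(a-2s)}-\frac a{3s^2}-\frac{(s+2)^3}{24\,as^2}.$$
For $a\ge1500$ we have $0.1\le s/a\le0.1006$, and the right side exceeds
$$0.0449-0.0159-0.0223-0.0044>0 .$$
This proves Theorem 2. ∎

## References

[1] H. Elvang, P. Cvitanović and A. D. Kennedy, *Diagrammatic Young projection operators for U(n)*, arXiv:hep-th/0307186.

[2] D. E. Littlewood, *The Theory of Group Characters*, 2nd ed. (Oxford, 1950), §5.4.

[3] S. Keppeler and M. Sjödahl, *Hermitian Young operators*, arXiv:1307.6147.

[4] R. M. Thrall, *Young's semi-normal representation of the symmetric group*, Duke Math. J. **8**, 611 (1941).

[5] J. Alcock-Zeilinger and H. Weigert, *Compact Hermitian Young projection operators*, arXiv:1610.10088.

[6] I. V. Schensted, *A Course on the Application of Group Theory to Quantum Mechanics* (NEO Press, 1976), §II.3.6.

[7] J. R. Stembridge, *Orthogonal sets of Young symmetrizers*, Adv. Appl. Math. **46**, 576 (2011).

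[8] M. Shahryari, *Orthogonal ∗-bases in full symmetry classes of tensors*, arXiv:2612.34916.

[9] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Mathematics 682 (Springer, 1978).

[10] B. Bollobás, *On generalized graphs*, Acta Math. Acad. Sci. Hungar. **16**, 447 (1965); D. Lubell, *A short proof of Sperner's lemma*, J. Combin. Theory **1**, 299 (1966).
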